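\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CoCone}{CoCone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\h}{\mathcal H}
\newcommand{\OO}{\mathcal O}
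\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathscr X}
\newcommand{\EE}{\mathbb E}
\newcommand{\Kb}{\mathrm K^b}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Maximal relative rigid subcategories, indices and bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a Hom-finite Krull-Schmidt extriangulated category with enough projectives $\PP$ and enough injectives, let $\R\supseteq\PP$ be contravariantly finite and rigid, and put $\h=\CoCone(\R,\R)$. By a theorem of Liu and Zhou, the support $\tau$-tilting subcategories of $\h/\R$ correspond to those maximal relative rigid subcategories of $\h$ which satisfy an approximation hypothesis. We show that maximality and this hypothesis can be replaced by the single condition that the indices span $K_0(\R/\PP)\otimes\mathbb Q$. We then prove that the hypothesis can be deleted when every brick over $\R/\PP$ has finite support. This condition is also necessary for a class of locally bounded categories containing the hereditary ones and the $2$-Calabi-Yau tilted ones. As an application, in a $2$-Calabi-Yau category with a cluster tilting subcategory $\R$, all maximal rigid subcategories are cluster tilting if and only if every connected component of the quiver of $\R$ is finite.
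\end{abstract}
\maketitle

\section{Introduction}

In the $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR}, a $\tau$-rigid pair over a finite dimensional algebra can be recognized as support $\tau$-tilting in three ways: it has the largest possible number of indecomposable summands, it is maximal, or it coresolves the projective modules. The same article relates these pairs to cluster tilting objects in $2$-Calabi-Yau categories. This relation was carried over to other triangulated categories by Yang and Zhu \cite{YZ} and by Fu, Geng and Liu \cite{FGL}, by means of relative rigid objects. It is now part of the theory of $0$-Auslander extriangulated categories, see Gorsky, Nakaoka and Palu \cite{GNP} and Pan and Zhu \cite{PZ}.

When there are infinitely many indecomposable projectives, counting summands is of no use, and Iyama, J{\o}rgensen and Yang \cite{IJY} took the third description as the definition of a support $\tau$-tilting subcategory. Its counterparts in triangulated categories were found in \cite{YZZ,ZZ}, and Liu and Zhou \cite{LZ} compared it with maximality in extriangulated categories. We work in their setting.

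Throughout, $k$ is a field and $(\B,\EE,\mathfrak s)$ is a skeletally small, Hom-finite, Krull-Schmidt, $k$-linear extriangulated category \cite{NP} which has enough projectives $\PP$ and enough injectives. We fix a contravariantly finite rigid subcategory $\R\supseteq\PP$ and put $\h=\CoCone(\R,\R)$. The image of $\X\subseteq\h$ in $\h/\R\simeq\mod(\R/\PP)$ is written $\overline\X$. We call a relative rigid subcategory $\X\subseteq\h$ \emph{complete} if $\overline\X$ is support $\tau$-tilting and $\X\cap\R=\{R\in\R\mid\EE(R,\X)=0\}$. The main theorem of Liu and Zhou \cite[Theorem 4.8]{LZ} says that $\X$ is complete if and only if it is maximal relative rigid and
\begin{itemize}
\item[(A)] every object of $\Omega\R$ has a left $\X$-approximation.
\end{itemize}

An approximation hypothesis of this kind is also present in the later results of Liu, Pan and Zhou \cite{LPZ}, and in the comparison of maximal rigid and weak tilting subcategories by Liu, Liu and Zhu \cite{LLZ}. Examples of type $A$ show that it cannot always be omitted, see Holm and J{\o}rgensen \cite{HJ} and \cite{LLZ}. In this article we find what (A) amounts to and when it can be removed.

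Our first result gives a substitute for counting summands. An object $M$ with an $\EE$-triangle $M\to R_0\to R_1\dashrightarrow$, where $R_0,R_1\in\R$, has the \emph{index} $[R_1]-[R_0]$ in the split Grothendieck group $K_0(\R/\PP)$. Let $G(\X)$ be the quotient of this group by the indices of the objects of $\X$.

\begin{thm}{\rm (see Theorem \ref{main1} and Theorem \ref{realize})}
Let $\X\subseteq\h$ be a relative rigid subcategory which contains $\PP$.
\begin{itemize}
\item[\rm (1)] $\X$ is complete if and only if its indices span $K_0(\R/\PP)\otimes\mathbb Q$.
\item[\rm (2)] $G(\X)$ is torsion-free. Every countable torsion-free abelian group occurs as $G(\X)$ for some $\B$, $\R$ and some maximal relative rigid $\X$.
\end{itemize}
\end{thm}

The ``only if'' part of (1) goes back to Dehy and Keller \cite{DK} and to Aihara and Iyama \cite{AI}. The point here is the ``if'' part, in which neither maximality nor (A) is assumed.

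Our second result removes (A). A \emph{brick} is a module, not necessarily finitely generated, whose endomorphism ring is a division ring.

\begin{thm}\label{intro2}{\rm (see Theorem \ref{main2} and Theorem \ref{main3})}
\begin{itemize}
\item[\rm (1)] If every brick over $\R/\PP$ has finite support, then $\X\mapsto\overline\X$ is a bijection from the set of all maximal relative rigid subcategories of $\h$ to the set of support $\tau$-tilting subcategories of $\h/\R$.
\item[\rm (2)] Assume that $\R/\PP$ is locally bounded, and that $\Ext^2$ vanishes between the simple modules at any two distinct non-adjacent vertices of its quiver. Then the converse of {\rm (1)} holds, and both conditions mean that every connected component of the quiver is finite.
\end{itemize}
\end{thm}

The assumption on $\Ext^2$ holds if $\R/\PP$ is hereditary, and if $\R$ is cluster tilting in a $2$-Calabi-Yau category. We do not know whether the converse of (1) is true for every locally bounded category.

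Zhou and Zhu \cite[Theorem 2.6]{ZhZ} proved that, in a $2$-Calabi-Yau category with a cluster tilting subcategory, functorially finite maximal rigid subcategories are cluster tilting. We determine exactly when functorial finiteness is superfluous there. No local boundedness is needed, and the quiver may have loops and $2$-cycles.

\begin{thm}{\rm (see Theorem \ref{main4})}
Let $k$ be algebraically closed, $\B$ be a $2$-Calabi-Yau triangulated category and $\R$ be cluster tilting. Then every maximal rigid subcategory of $\B$ is cluster tilting if and only if every connected component of the quiver of $\R$ is finite.
\end{thm}

Several ideas in the proofs come from earlier work. We use the reduction and the perpendicular categories of Jasso \cite{J}, and their version for large modules due to Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV}, and we pass to the limit over all objects of a subcategory. That bricks control finiteness in $\tau$-tilting theory was shown for finite dimensional algebras by Demonet, Iyama and Jasso \cite{DIJ} and by Sentieri \cite{S}. Our incomplete subcategories are modelled on the example in \cite{HJ}. They are limits of infinite sequences of mutations, a device studied in type $A$ by Baur and Gratz \cite{BG}.

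The article has the following plan. Section 2 collects facts on modules and two-term complexes. In Section 3 we translate relative rigidity into the language of such complexes and prove the criterion by indices. In Section 4 we prove Theorem \ref{intro2}(1). In Section 5 we construct maximal relative rigid subcategories which are not complete. Section 6 contains the application to $2$-Calabi-Yau categories, and Section 7 contains two examples.

\section{Preliminaries}

Subcategories of Krull-Schmidt categories are full and closed under isomorphisms, finite direct sums and direct summands. The letter $\A$ denotes an arbitrary skeletally small, Hom-finite, Krull-Schmidt $k$-category.

\subsection{Modules and quivers}
Let $\ind\A$ be the set of isomorphism classes of indecomposable objects. For $x\in\ind\A$, we write $\A\setminus x$ for $\add(\ind\A\setminus\{x\})$. A \emph{module} is a contravariant $k$-linear functor from $\A$ to vector spaces, and $\mod\A$ is the category of finitely presented modules. We identify $a\in\A$ with $\A(-,a)$. The \emph{support} of $M$ is $\{x\in\ind\A\mid M(x)\ne0\}$, and $M$ is \emph{finite dimensional} if $\sum_{x\in\ind\A}\dim M(x)<\infty$.

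The \emph{quiver} of $\A$ has vertex set $\ind\A$. It has an arrow $x\to y$ when there is an irreducible morphism $x\to y$, that is, when $\rad(x,y)\ne\rad^2(x,y)$. Two distinct vertices are \emph{adjacent} if an arrow joins them, in either direction. A \emph{ray} is a sequence $x_0,x_1,\dots$ of distinct vertices such that $x_i$ and $x_j$ are adjacent if and only if $|i-j|=1$. Every infinite connected locally finite quiver contains a ray: apply K\"onig's lemma to the shortest walks from a fixed vertex. If $\OO$ is a subcategory, then the quiver of $\A/\OO$ is the full subquiver on the vertices outside $\OO$.

We call $\A$ \emph{locally bounded} if all functors $\A(-,x)$ and $\A(x,-)$ are finite dimensional. In this case the finite dimensional modules are the finitely presented ones, the quiver is locally finite, and every subcategory is functorially finite. Moreover, every radical morphism between indecomposable objects is a sum of composites of irreducible ones.

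We often use the following remark and its dual: if $f$ is left minimal and $gf=0$, then $g$ is radical. Indeed, $(1-hg)f=f$ shows that $1-hg$ is invertible for every $h$.

\subsection{Two-term complexes}
An object of $\Kb(\A)$ is \emph{two-term} if it is isomorphic to a complex $X=(X^{-1}\to X^0)$. We write $\Ext^i(X,Y)=\Hom(X,Y[i])$, computed in the derived category of modules. For a module $M$ there is an exact sequence
\begin{equation}\label{four}
0\to\Hom(X,M)\to M(X^0)\to M(X^{-1})\to\Ext^1(X,M)\to0.
\end{equation}
We have $\Hom(X,M)=\Hom(H^0X,M)$, and $\Ext^1(X,Y)=\Ext^1(X,H^0Y)$ if $Y$ is two-term.

\emph{All presilting and silting subcategories or objects below are two-term}, except in (S3). Thus $\U$ is \emph{presilting} if $\Ext^1(\U,\U)=0$, and \emph{silting} if it also generates $\Kb(\A)$ as a thick subcategory. We need three results of Aihara and Iyama \cite[Theorems 2.18, 2.27 and 2.31]{AI} on a silting subcategory $\T$.
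\begin{itemize}
\item[(S1)] $\T$ is not properly contained in a presilting subcategory.
\item[(S2)] The classes of the objects of $\ind\T$ form a basis of $K_0(\Kb(\A))=K_0(\A)$.
\item[(S3)] Let $\D\subseteq\T$ be covariantly finite in $\T$. Then $\D$ and the cones of left $\D$-approximations of the objects of $\T$ additively generate a silting subcategory, which need not be two-term.
\end{itemize}

For a presilting subcategory $\U$, let $\langle\U\rangle\subseteq K_0(\A)$ be the subgroup generated by the classes of its objects. Put $G(\U)=K_0(\A)/\langle\U\rangle$, and define two classes of modules by
$$\U^{\bot_1}=\{M\mid\Ext^1(\U,M)=0\},\qquad \W(\U)=\{M\in\U^{\bot_1}\mid\Hom(\U,M)=0\}.$$
For an object $U$, these notations refer to $\add U$. By \eqref{four}, $\U^{\bot_1}$ is closed under quotients, extensions and direct sums, while $\W(\U)$ is closed under kernels, cokernels, images and direct limits. For a finite dimensional module $M$, let $d_M\colon K_0(\A)\to\mathbb Z$ be given by $[a]\mapsto\dim M(a)$. If $M\in\W(\U)$, then $d_M$ vanishes on $\langle\U\rangle$.

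Let $t_\U M$ be the sum of the images of all morphisms $H^0U\to M$ with $U\in\U$.

\begin{lem}\label{trace}
If $\U$ is presilting and $M\in\U^{\bot_1}$, then $M/t_\U M\in\W(\U)$.
\end{lem}

\begin{proof}
Both $t_\U M$ and $M/t_\U M$ lie in $\U^{\bot_1}$. For $U\in\U$, the map $\Hom(U,t_\U M)\to\Hom(U,M)$ is surjective and $\Ext^1(U,t_\U M)=0$. Hence $\Hom(U,M/t_\U M)=0$.
\end{proof}

Let $U$ be a presilting object. For each $a\in\A$, choose a triangle
\begin{equation}\label{bong}
a\to a_U\to U_a\to a[1]
\end{equation}
whose last morphism is a right $(\add U)$-approximation. The subcategory $\T_U=\add(\{U\}\cup\{a_U\mid a\in\A\})$ is the \emph{Bongartz completion} of $U$. The next lemma is well known for algebras (see \cite{AIR}). We prove it in the form that we need.

\begin{lem}\label{bongartz}
Let $U$ be a presilting object.
\begin{itemize}
\item[\rm (a)] $\T_U$ is silting, and $U^{\bot_1}\subseteq Y^{\bot_1}$ for all $Y\in\T_U$.
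\item[\rm (b)] Let $Y$ be two-term with $\Ext^1(U,Y)=0$. If $\Ext^1(U,Z)=0$ implies $\Ext^1(Y,Z)=0$ for every two-term $Z$, then $Y\in\T_U$.
\item[\rm (c)] If $Y\in\T_U$ and $H^0Y\in\Fac H^0U$, then $Y\in\add U$.
\item[\rm (d)] Let $f\colon Y\to E$ be a morphism in $\T_U$ through which every morphism $Y\to U$ factors. Then the cone of $f$ is two-term.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{bong}, $a_U$ is two-term, $\Ext^1(U,a_U)=0$, and $\Ext^1(U_a,M)\to\Ext^1(a_U,M)$ is surjective for every module $M$. Passing to sums and summands, we find for each $Y\in\T_U$ a morphism $u\colon Y\to U'$ with $U'\in\add U$ such that $\Ext^1(u,M)$ is always surjective. Hence $U^{\bot_1}\subseteq Y^{\bot_1}$. As $H^0\T_U\subseteq U^{\bot_1}$, the subcategory $\T_U$ is presilting. It generates $\Kb(\A)$ by \eqref{bong}.

(b) By (a) and the hypothesis, $\add(\T_U\cup\{Y\})$ is presilting. Now use (S1).

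(c) Take a triangle $Z\to U'\to Y\to Z[1]$ in which $U'\to Y$ is a right $(\add U)$-approximation. Morphisms $H^0U\to H^0Y$ lift to morphisms $U\to Y$, so $H^0U'\to H^0Y$ is surjective. Thus $Z[1]$ is a complex in degrees $-2,-1,0$ whose last differential is a split epimorphism, and $Z$ is two-term. Since $\Ext^1(U,Z)=0$, part (a) gives $\Ext^1(Y,Z)=0$. So the triangle splits.

(d) The morphism $u$ above factors through $f$, so $\Ext^1(f,M)$ is surjective for every module $M$. The cone $C$ lies in degrees $-2,-1,0$ and therefore satisfies $\Ext^2(C,M)=0$. For $M=C^{-2}$ this says that its first differential is a split monomorphism.
\end{proof}

\subsection{Projective objects in the perpendicular category}\label{reflection}
Fix a presilting subcategory $\U$ and an object $a\in\A$. For $U\in\U$ put
$$L_U=H^0(a_U)/t_UH^0(a_U),$$
and let $\eta_U\in L_U(a)$ be the element given by $a\to a_U$. By Lemma \ref{trace}, $L_U\in\W(U)$. For $M\in\W(U)$, the triangle \eqref{bong} yields $\Hom(L_U,M)=\Hom(a_U,M)\cong M(a)$, the isomorphism being evaluation at $\eta_U$. So whenever $\add U\subseteq\add V$, there is a unique morphism $L_U\to L_V$ which sends $\eta_U$ to $\eta_V$. Let
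$$L=\varinjlim_{U\in\U}L_U,$$
and let $\eta\in L(a)$ be the common image of the $\eta_U$. Then $L\in\W(\U)$, and evaluation at $\eta$ gives
\begin{equation}\label{univ}
\Hom(L,M)\cong M(a)\qquad\text{for all }M\in\W(\U).
\end{equation}

\section{Support $\tau$-tilting subcategories and indices}

In this section $\A=\R/\PP$, except in Proposition \ref{numerical}, where $\A$ is arbitrary. Recall that $\h$ consists of the objects $M$ which have an $\EE$-triangle
\begin{equation}\label{copres}
M\xrightarrow{~h~}R_0\xrightarrow{~u~}R_1\overset{\delta}{\dashrightarrow},\qquad R_0,R_1\in\R,
\end{equation}
and that $\Omega\R$ consists of those for which $R_0$ can be taken projective. By \cite[Lemma 2.5]{LZ}, $\h$ is closed under direct summands.

\begin{defn}[\cite{LZ}]
A subcategory $\X\subseteq\h$ is \emph{relative rigid} if $r^*\colon\EE(R,N)\to\EE(M,N)$ vanishes for all $M,N\in\X$ and all $r\colon M\to R$ with $R\in\R$. For such $\X$, the subcategory $\overline\X$ is \emph{support $\tau$-tilting} if each $Q\in\Omega\R$ has an exact sequence $Q\to X_0\to X_1\to0$ in $\h/\R$ in which $X_0,X_1\in\overline\X$ and the first morphism is a left $\overline\X$-approximation.
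\end{defn}

In \cite[Definition 3.1]{LZ}, one takes an $\EE$-triangle $N\to I\to\Sigma N\overset{\epsilon}{\dashrightarrow}$ with $I$ injective and asks that each composite $M\xrightarrow{r}R\xrightarrow{j}\Sigma N$ factor through $I\to\Sigma N$. This means $r^*j^*\epsilon=0$. Every element of $\EE(R,N)$ has the form $j^*\epsilon$, so the two formulations agree.

Given \eqref{copres}, let $\sigma(M)\in\Kb(\A)$ be the complex $R_0\to R_1$ in degrees $-1$ and $0$. Its class $[R_1]-[R_0]$ is the index of $M$. Let $F(M)$ be the $\A$-module $\EE(-,M)|_\R$. The following dictionary is essentially known (compare \cite{IJY,LZ,PZ}).

\begin{prop}\label{dictionary}
The complex $\sigma(M)$ depends only on $M$, up to isomorphism, and $\sigma$ induces a bijection from the non-projective indecomposable objects of $\h$ to the indecomposable two-term complexes. A subcategory $\X\subseteq\h$ is relative rigid if and only if $\sigma(\X)$ is presilting. If this holds and $\PP\subseteq\X$, then $\X$ is complete if and only if $\sigma(\X)$ is silting.
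\end{prop}

\begin{proof}
For $R\in\R$, the sequence $\Hom_\B(R,R_0)\to\Hom_\B(R,R_1)\to\EE(R,M)\to0$ is exact, and morphisms $R\to R_1$ which factor through $\PP$ lift along $u$. Hence $F(M)\cong H^0\sigma(M)$, and this module is generated by $\delta$. Any morphism $R_0\to R_1$ becomes a deflation after adding a deflation $P\to R_1$ with $P\in\PP$, by the dual of \cite[Corollary 3.16]{NP}. So every two-term complex is of the form $\sigma(M)$.

We check that $F$ induces an equivalence $\h/\R\to\mod\A$. It is dense by the above. Let $N\to R_0'\xrightarrow{u'}R_1'\overset{\delta'}{\dashrightarrow}$ be as in \eqref{copres}. A morphism $\varphi\colon F(M)\to F(N)$ lifts to morphisms $b\colon R_0\to R_0'$ and $c\colon R_1\to R_1'$ such that $cu-u'b$ factors through $\PP$. Since $u'$ is a deflation, we can change $b$ so that $cu=u'b$. By (ET3)$^\op$ there is $f\colon M\to N$ with $f_*\delta=c^*\delta'$, and then $F(f)=\varphi$. If $F(f)=0$, then $f_*\delta=0$, so $f$ factors through $h$.

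Now take $N=M$. The dual of \cite[Proposition 3.15]{NP} gives $\EE$-triangles $R_0\to E\to R_1'\dashrightarrow$ and $R_0'\to E\to R_1\dashrightarrow$. Both split, so the index is well defined. A two-term complex is the direct sum of the minimal presentation of its $H^0$ and an object of $\A[1]$. It is therefore determined by its $H^0$ and its class, and $\sigma(M)$ is well defined. If $\sigma(M)\cong\sigma(N)$, then $M$ and $N$ agree up to summands in $\R$. Comparing indices, they agree up to summands in $\PP$. As $\sigma$ respects direct sums, we obtain the bijection.

Since $h$ is a left $\R$-approximation, the condition defining relative rigidity holds for $(M,N)$ if and only if $h^*\colon\EE(R_0,N)\to\EE(M,N)$ is zero. This says that $u^*\colon\EE(R_1,N)\to\EE(R_0,N)$ is surjective, which by \eqref{four} means $\Ext^1(\sigma(M),\sigma(N))=0$.

Finally, $\sigma(\Omega R)=R$ and $\sigma(R)=R[1]$ for $R\in\R$. By the bijection of \cite{IJY} between two-term silting subcategories and support $\tau$-tilting pairs, a presilting subcategory $\U$ is silting if and only if the following two conditions hold: $\A\cap\U[-1]$ consists of all objects on which $H^0\U$ vanishes, and each $a\in\A$ has an exact sequence $a\to M_0\to M_1\to0$ with $M_0,M_1\in H^0\U$ which begins with a left $H^0\U$-approximation. For $\U=\sigma(\X)$, this is the definition of completeness.
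\end{proof}

In particular, maximal relative rigid subcategories contain $\PP$ and correspond to maximal presilting subcategories. Also $\X\mapsto\overline\X$ is a bijection from the complete subcategories to the support $\tau$-tilting ones. We write $G(\X)$ and $\W(\X)$ for $G(\sigma(\X))$ and $\W(\sigma(\X))$.

\begin{prop}\label{numerical}
Let $\U\subseteq\Kb(\A)$ be presilting. Then the classes of the objects of $\ind\U$ are linearly independent, and $G(\U)$ is torsion-free. Moreover,
$$\U\text{ is silting}\iff G(\U)=0\iff\W(\U)=0.$$
\end{prop}

\begin{proof}
For $U\in\U$, the indecomposable summands of $U$ give part of the basis $\ind\T_U$ of $K_0(\A)$. This proves linear independence. It also shows that $G(U)$ is free, so $G(\U)=\varinjlim G(U)$ is torsion-free.

If $\U$ is silting, then it generates $\Kb(\A)$, so $G(\U)=0$ and $\W(\U)=0$. For the converses, by \eqref{bong} it is enough to find, for each $a\in\A$, an object $U\in\U$ with $a_U\in\add U$.

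If $G(\U)=0$, choose $U$ with $[a]\in\langle U\rangle$. Then $[a_U]=[a]+[U_a]\in\langle U\rangle$, and (S2) for $\T_U$ gives $a_U\in\add U$.

If $\W(\U)=0$, then $L=0$ in the notation of Section \ref{reflection}. So $\eta_U=0$ for some $U$, and thus $L_U=0$. The module $H^0(a_U)$ is finitely generated, hence lies in $\Fac H^0U$. Now apply Lemma \ref{bongartz}(c).
\end{proof}

The two propositions give the main theorem of this section.

\begin{thm}\label{main1}
Let $\X\subseteq\h$ be a relative rigid subcategory which contains $\PP$. Then $G(\X)$ is torsion-free, and the following are equivalent:
\begin{itemize}
\item[\rm (a)] $\X$ is complete;
\item[\rm (b)] the indices of the objects of $\X$ span $K_0(\R/\PP)\otimes\mathbb Q$;
\item[\rm (c)] the indices of the non-projective objects of $\ind\X$ form a basis of $K_0(\R/\PP)$;
\item[\rm (d)] $\W(\X)=0$.
\end{itemize}
\end{thm}

\section{Maximal relative rigid subcategories and bricks}

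In the next two lemmas, $\A$ is locally bounded and the notation is that of Section \ref{reflection}. Note that every $L_U$ is then finite dimensional. Finite dimensional modules are finitely presented, which has the following consequence.
\begin{itemize}
\item[$(*)$] Let $M=\varinjlim M_i$ be finite dimensional, and let $m_i\in M_i(a)$ be compatible elements with image $m\in M(a)$. Then for some $i$, the morphism $M_i\to M$ has a section which sends $m$ to $m_i$.
\end{itemize}
Indeed, some $M_j\to M$ has a section $s$, and $s(m)$ and $m_j$ become equal at a later stage.

\begin{lem}\label{finite}
If $L$ is finite dimensional, then $\add(\U\cup\{a_U\})$ is presilting for some $U\in\U$.
\end{lem}

\begin{proof}
By $(*)$, some $\pi\colon L_U\to L$ has a section $s$ with $s(\eta)=\eta_U$. The endomorphism $s\pi$ of $L_U$ fixes $\eta_U$, so it is the identity. Hence $L_U\cong L\in\U^{\bot_1}$. The module $t_UH^0(a_U)$ is a quotient of a sum of copies of $H^0U$, so it lies in $\U^{\bot_1}$ too. Therefore $H^0(a_U)\in\U^{\bot_1}$, that is, $\Ext^1(\U,a_U)=0$. By Lemma \ref{bongartz}(a) we also have $\Ext^1(a_U,\U)=0$ and $\Ext^1(a_U,a_U)=0$.
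\end{proof}

\begin{lem}\label{infinite}
If $L$ is infinite dimensional, then $\W(\U)$ contains a brick with infinite support.
\end{lem}

\begin{proof}
Consider the submodules $N\subseteq L$ such that $N\in\W(\U)$ and $L/N$ is infinite dimensional. Let $N\in\W(\U)$ be the union of a chain $(N_i)$ of them, and suppose that $L/N$ is finite dimensional. By $(*)$ there is a morphism $L/N\to L/N_i$ which respects the images of $\eta$. By \eqref{univ}, its composite with $L\to L/N$ is the canonical projection. So $N=N_i$, a contradiction. By Zorn's lemma we may choose a maximal such submodule $N$.

Put $B=L/N$ and let $b\in B(a)$ be the image of $\eta$. By \eqref{univ}, an endomorphism of $B$ which annihilates $b$ is zero; in particular $b\ne0$. By maximality:
\begin{itemize}
\item[$(**)$] if $0\ne B'\subseteq B$ and $B'\in\W(\U)$, then $B/B'$ is finite dimensional, and so $B'$ is infinite dimensional.
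\end{itemize}

We show that $B$ is a brick. Let $0\ne\varphi\in\End(B)$. By $(**)$ its image is infinite dimensional, and then by $(**)$ its kernel is zero. Choose $U\in\U$ such that $\varphi(b)$ lies in the image of the canonical morphism $\rho_U\colon L_U\to B$. The universal property of $L_U$ gives $\psi\in\End(L_U)$ with $\rho_U\psi=\varphi\rho_U$. As $\End(L_U)$ is finite dimensional, $p(\psi)=0$ for some non-zero polynomial $p$. Then $p(\varphi)(b)=0$, so $p(\varphi)=0$. Since $\varphi$ is injective, we may cancel powers of $\varphi$ and assume $p(0)\ne0$. Hence $\varphi$ is invertible.

Suppose that the support $S$ of $B$ is finite. Let $\A_S=\A/\add(\ind\A\setminus S)$. The functor $\A\to\A_S$ is full, so the image of $\U$ in $\Kb(\A_S)$ additively generates a presilting subcategory. By Proposition \ref{numerical}, this subcategory has at most $|S|$ indecomposable objects. It is thus additively generated by the image of a single $U\in\U$. By \eqref{four}, a module supported in $S$ lies in $\W(\U)$ as soon as it lies in $\W(U)$. This applies to the image of $\rho_U$, which is finite dimensional and contains $b$. We have contradicted $(**)$.
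\end{proof}

\begin{lem}\label{bounded}
If every brick over $\A$ has finite support, then $\A$ is locally bounded.
\end{lem}

\begin{proof}
Let $x\in\ind\A$ and $J=\rad\End(x)$. The module $\A(-,x)/J\A(-,x)$ has endomorphism ring $\End(x)/J$, so it is a brick. By Nakayama's lemma it has the same support as $\A(-,x)$. The same construction over $\A^\op$, followed by $k$-duality, gives a brick over $\A$ with the same support as $\A(x,-)$.
\end{proof}

We can now prove the main theorem of this section.

\begin{thm}\label{main2}
\begin{itemize}
\item[\rm (a)] Let $\R/\PP$ be locally bounded and $\X\subseteq\h$ be maximal relative rigid. Then $\X$ is complete if and only if $\W(\X)$ contains no brick with infinite support.
\item[\rm (b)] If every brick over $\R/\PP$ has finite support, then every maximal relative rigid subcategory of $\h$ is complete. Hence $\X\mapsto\overline\X$ is a bijection from these subcategories to the support $\tau$-tilting subcategories of $\h/\R$.
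\end{itemize}
\end{thm}

\begin{proof}
(a) If $\X$ is complete, then $\W(\X)=0$ by Theorem \ref{main1}. Conversely, assume that there is no such brick. Put $\U=\sigma(\X)$ and let $a\in\R/\PP$. By Lemmas \ref{infinite} and \ref{finite}, $\add(\U\cup\{a_U\})$ is presilting for some $U\in\U$. Maximality gives $a_U\in\U$. So $\U$ is silting by \eqref{bong}.

(b) Combine (a) with Lemma \ref{bounded}.
\end{proof}

By Zorn's lemma, we can also remove (A) from the completion result \cite[Proposition 4.7]{LZ}, in the following sense.

\begin{cor}
If every brick over $\R/\PP$ has finite support, then $\overline\X$ is contained in a support $\tau$-tilting subcategory for every relative rigid $\X\subseteq\h$.
\end{cor}

\section{Maximal relative rigid subcategories and zigzags}

We begin with a test for maximality and an obstruction to completion.

\begin{lem}\label{maximal}
Let $\A$ be locally bounded and $\U$ be presilting. If $\W(\U)$ contains no non-zero finite dimensional module, then $\U$ is maximal presilting.
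\end{lem}

\begin{proof}
Let $\add(\U\cup\{Y\})$ be presilting. By Lemma \ref{trace}, $H^0Y=t_\U H^0Y$. So $H^0Y\in\Fac H^0U$ for some $U\in\U$.

Write $D=\Hom_k(-,k)$, and let $N$ be the kernel of $D\A(Y^{-1},-)\to D\A(Y^0,-)$. This module is finite dimensional, and \eqref{four} gives $\Hom(M,N)\cong D\Ext^1(Y,M)$ for every module $M$. In particular $\Hom(\U,N)=0$. For $V\in\U$, let $N_V$ be the largest submodule of $N$ which lies in $V^{\bot_1}$. We have $N_{U\oplus V}\subseteq N_U\cap N_V$. After enlarging $U$, we may assume that $N_U$ has the least possible dimension. Then $N_U=N_{U\oplus V}$ for all $V\in\U$. Hence $N_U\in\W(\U)$, and so $N_U=0$.

It follows that $\Hom(M,N)=0$ for all $M\in U^{\bot_1}$, that is, $U^{\bot_1}\subseteq Y^{\bot_1}$. By Lemma \ref{bongartz}(b) and (c), $Y\in\add U$.
\end{proof}

\begin{cor}\label{obstruction}
Let $\A$ be locally bounded, and let $\U$ be a subcategory of a silting subcategory $\T$. If $a\in\A$ and $[a]\notin\langle\U\rangle$, then $M(a)\ne0$ for some finite dimensional $M\in\W(\U)$.
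\end{cor}

\begin{proof}
Expand $[a]$ in the basis $\ind\T$. Some $Y\notin\U$ has a non-zero coefficient. As $\T\setminus Y$ is not maximal, there is a non-zero finite dimensional $M\in\W(\T\setminus Y)\subseteq\W(\U)$. The form $d_M$ is non-zero and vanishes on all basis elements other than $[Y]$. Hence $d_M([a])\ne0$.
\end{proof}

\subsection{Eliminating a vertex}
For a presilting object $U$, put $\A_U=\T_U/\add U$. This is the analogue of the reduced algebra of \cite{J}. By (S2) we can identify $K_0(\A_U)$ with $G(U)$.

Let $X\mapsto X^\vee$ be the duality $\Kb(\A)\to\Kb(\A^\op)$ which moves the term of degree $i$ to degree $-1-i$. It preserves two-term complexes, and $[X^\vee]=-[X]$ in $K_0(\A^\op)=K_0(\A)$.

\begin{lem}\label{dual}
There is an equivalence $(\A_U)^\op\simeq(\A^\op)_{U^\vee}$ which induces the identity of $G(U)=G(U^\vee)$.
\end{lem}

\begin{proof}
For $Y\in\T_U$, take a triangle $Y\to U^Y\to Y\langle1\rangle\to Y[1]$ which begins with a left $(\add U)$-approximation. By Lemma \ref{bongartz}(d), $Y\langle1\rangle$ is two-term. We have $\Ext^1(Y\langle1\rangle,U)=0$. For two-term $Z$, the map $\Ext^1(Z,U^Y)\to\Ext^1(Z,Y\langle1\rangle)$ is surjective because $\Ext^2(Z,Y)=0$. So $Y\langle1\rangle^\vee\in\T_{U^\vee}$ by Lemma \ref{bongartz}(b). By (S3) and (S1), these objects and $U^\vee$ additively generate $\T_{U^\vee}$.

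Since $\Ext^1(U,Y)=0$, the morphism $U^Y\to Y\langle1\rangle$ is a right $(\add U)$-approximation. Hence $\langle1\rangle$ is a fully faithful functor modulo $\add U$, its inverse being given by cocones of right approximations (see \cite[Proposition 2.6]{IY}). Finally, $[Y\langle1\rangle^\vee]=[Y]-[U^Y]$.
\end{proof}

\begin{lem}\label{move}
Let $U$ be a presilting object, $y\in\ind\A_U$ and $\C=\A_U\setminus y$. Let $f\colon y\to e$ be a minimal left (resp. $f\colon e\to y$ a minimal right) $\C$-approximation. Then there is a presilting object $V=U\oplus Y^*$ such that:
\begin{itemize}
\item[\rm (a)] $\A_V\simeq\C/I$, where $I$ is contained in the ideal generated by the radical morphisms of $\C$ starting (resp. ending) at $e$; in particular $\ind\A_V=\ind\C$;
\item[\rm (b)] the projection $G(U)\to G(V)$ sends $[y]$ to $[e]$, and $[z]$ to $[z]$ for $z\in\C$.
\end{itemize}
\end{lem}

\begin{proof}
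By Lemma \ref{dual} it suffices to treat left approximations. Let $Y\in\ind\T_U$ represent $y$, and put $\D=\T_U\setminus Y$. Lift $f$ to $\T_U$ and add a left $(\add U)$-approximation of $Y$. This gives a left $\D$-approximation $\tilde f\colon Y\to E$ which represents $f$. Its cone $Y^*$ is two-term by Lemma \ref{bongartz}(d), and $\add(\D\cup\{Y^*\})$ is silting by (S3). Put $V=U\oplus Y^*$. For $Z\in\D$ we have $\Ext^1(V,Z)=0$ and $V^{\bot_1}\subseteq U^{\bot_1}\subseteq Z^{\bot_1}$, so $Z\in\T_V$. By (S1), $\T_V=\add(\D\cup\{Y^*\})$.

Thus $\A_V\simeq\C/I$, where $I$ consists of the classes of morphisms factoring through $\add Y^*$. A morphism $Z\to Y^*$ with $Z\in\D$ lifts to $E$, since $\Ext^1(Z,Y)=0$. So every element of $I$ is a sum of composites $gh$ in which $g$ starts at $e$ and $gf=0$. Such a $g$ is radical, and (a) follows. Part (b) follows from $[Y]=[E]-[Y^*]$.
\end{proof}

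The first use of this lemma is to show how far a maximal subcategory can be from a complete one. The quiver in the proof is a Bratteli diagram, as in the theory of dimension groups \cite{E}, with alternating orientation.

\begin{thm}\label{realize}
For every countable torsion-free abelian group $G$, there are a triangulated category $\B$, a contravariantly finite rigid subcategory $\R$ which is locally bounded and hereditary, and a maximal relative rigid $\X\subseteq\h$ with $G(\X)\cong G$.
\end{thm}

\begin{proof}
For $G=0$ take any complete $\X$. Otherwise write $G$ as the union of non-zero finitely generated subgroups $G_0\subseteq G_1\subseteq\cdots$. We choose bases $S_n$ of the $G_n$ such that each $v\in S_n$ satisfies
\begin{equation}\label{relations}
v=\sum_{w\in S_{n+1}}m_{vw}w\qquad\text{with all }m_{vw}\ge0.
\end{equation}
Given $S_n$, choose a primitive $\lambda\in\Hom(G_{n+1},\mathbb Z)$ which is positive on $S_n$. Extend it to a basis, and add a large multiple of $\lambda$ to the other basis elements. All of these forms are now positive on $S_n$, and we let $S_{n+1}$ be the dual basis.

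Form the quiver whose vertex set is the disjoint union of the $S_n$, with $m_{vw}$ arrows between $v\in S_n$ and $w\in S_{n+1}$, directed from the even level to the odd level. Let $\A$ be the additive hull of its path category. It is locally bounded and hereditary. No non-zero radical morphism starts at an odd level or ends at an even level.

Starting with $U=0$, apply Lemma \ref{move} to the vertices of $S_0$ one at a time, then to those of $S_1$, and so on. Use left approximations on even levels and right approximations on odd levels. At each step $I=0$, so $\A_U$ is always the full subcategory on the remaining vertices, and for $y=v$ we have $e=\bigoplus_w w^{m_{vw}}$. Let $\U$ be the union of the resulting subcategories $\add U$. By Lemma \ref{move}(b), $G(\U)$ is the quotient of $K_0(\A)$ by the relations \eqref{relations}, which is $\varinjlim G_n=G$. If $M\in\W(\U)$ is finite dimensional, then $d_M$ respects these relations and vanishes on all high levels, so $M=0$. By Lemma \ref{maximal}, $\U$ is maximal.

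Take $\B=\Kb(\A)$ and $\R=\A[1]$. Here $\PP=0$. The subcategory $\R$ is contravariantly finite because $H^{-1}X$ is finitely generated for each $X\in\B$. Now apply Proposition \ref{dictionary}.
\end{proof}

\subsection{Zigzags}

\begin{defn}
A locally bounded category is a \emph{zigzag} if its vertices form a ray $x_0,x_1,\dots$ and its quiver contains $x_0\to x_1\leftarrow x_2\to\cdots$ or $x_0\leftarrow x_1\to x_2\leftarrow\cdots$.
\end{defn}

Loops, arrows in the opposite directions and arbitrary relations are allowed.

\begin{prop}\label{zigzag}
Let $\A$ be locally bounded and $\OO$ be a subcategory. If some subcategory $\mathcal Z$ of $\A/\OO$ is a zigzag, then $\Kb(\A)$ has a maximal presilting subcategory which is not silting.
\end{prop}

\begin{proof}
We first work in $\Kb(\mathcal Z)$. We construct presilting objects $0=U_0,U_1,\dots$, each a summand of the next, such that $\mathcal Z_{U_n}$ is a zigzag with vertices $x_n,x_{n+1},\dots$, and
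\begin{equation}\label{escape}
[x_0]=c_n[x_n]\text{ in }G(U_n)\qquad\text{for some integer }c_n\ge1.
\end{equation}

Suppose that the quiver of $\mathcal Z_{U_n}$ contains $x_n\to x_{n+1}\leftarrow x_{n+2}\to\cdots$; the other case is dual. Put $\C=\mathcal Z_{U_n}\setminus x_n$. Every morphism from $x_n$ to $\C$ factors through $\add x_{n+1}$. So the minimal left $\C$-approximation has the form $x_n\to x_{n+1}^m$, and $m\ge1$. Lemma \ref{move} gives $U_{n+1}$ with $\mathcal Z_{U_{n+1}}\simeq\C/I$ and $c_{n+1}=mc_n$.

A morphism between non-consecutive vertices of $\C$ factors through copies of an intermediate vertex, so $\C/I$ has no arrows between such vertices. For $i\ne n+1$, Lemma \ref{move}(a) shows that $I(x_i,-)\subseteq\rad^2_\C(x_i,-)$. None of the arrows $x_{n+1}\leftarrow x_{n+2}\to x_{n+3}\leftarrow\cdots$ starts at $x_{n+1}$, so all of them survive. Hence $\C/I$ is a zigzag, and the construction continues.

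Let $\U'=\bigcup_n\add U_n$. By \eqref{escape}, $[x_0]\notin\langle\U'\rangle$. If $M\in\W(\U')$ is a finite dimensional $\mathcal Z$-module, then $\dim M(x_0)=c_n\dim M(x_n)$ for all $n$, so $M(x_0)=0$.

Now regard $\U'$ as a subcategory of $\Kb(\A/\OO)$. For $X\in\U'$, lift its differential to $\A$ and choose a right $\OO$-approximation $O_X\to X^0$. This gives a complex $\tilde X=(X^{-1}\oplus O_X\to X^0)$ with $H^0\tilde X=H^0X$. For modules vanishing on $\OO$, the sequences \eqref{four} of $\tilde X$ and of $X$ coincide. Therefore
$$\U=\add(\{\tilde X\mid X\in\U'\}\cup\OO[1])$$
is presilting. Its image in $\Kb(\A/\OO)$ lies in $\U'$, so $[x_0]\notin\langle\U\rangle$. A finite dimensional $M\in\W(\U)$ vanishes on $\OO$, and its restriction to $\mathcal Z$ lies in $\W(\U')$. Thus $M(x_0)=0$. By Corollary \ref{obstruction}, no silting subcategory contains $\U$. Any maximal presilting subcategory containing $\U$ is as required.
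\end{proof}

Let $S_x$ be the simple module at $x$. We consider the condition
\begin{itemize}
\item[(E)] $\Ext^2(S_x,S_y)=0$ whenever $x$ and $y$ are distinct and not adjacent.
\end{itemize}
For locally bounded $\A$, it is self-dual by $k$-duality. The minimal projective resolution of the simple covariant functor at $x$ begins with morphisms $x\xrightarrow{f}e\xrightarrow{g}e'$, where $f$ is minimal left almost split and $g$ is a radical weak cokernel of $f$. Condition (E) says that each indecomposable summand of $e'$ is equal or adjacent to $x$.

\begin{prop}\label{findzigzag}
Let $\A$ be locally bounded and satisfy {\rm (E)}. If its quiver has an infinite connected component, then for some $\OO$ there is a subcategory of $\A/\OO$ which is a zigzag.
\end{prop}

\begin{proof}
Choose a ray $x_0,x_1,\dots$ and let $\OO$ be generated by all other vertices. We compute in $\A'=\A/\OO$. Every morphism $x_i\to x_j$ in $\A'$ lies in $\rad^{|i-j|}$, and factors through $\add x_l$ for each $l$ between $i$ and $j$.

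Let $y_0,\dots,y_n$ be consecutive vertices of the ray, in increasing or decreasing order, and let $\alpha_i\colon y_{i-1}\to y_i$ be irreducible. We claim that $\alpha_n\cdots\alpha_1\notin\rad^{n+1}$. This is clear for $n=1$. Let $n\ge2$ and $p=\alpha_n\cdots\alpha_2$, so that $p\notin\rad^n$ by induction.

Take $y_0\xrightarrow{f}e\xrightarrow{g}e'$ in $\A$ as above. Every morphism from $y_0$ to $\OO$ factors through $f$, so $g$ is still a weak cokernel of $f$ in $\A'$. Write $\alpha_1=\pi f$. As $\alpha_1$ is irreducible, $\pi$ has a section $\iota$. If $p\alpha_1\in\rad^{n+1}$, then $p\pi f=hf$ with $h\in\rad^n$. Hence $p\pi-h=qg$ for some $q\colon e'\to y_n$. By (E), the summands of $e'$ on the ray have distance at least $n-1$ from $y_n$ along it, so $q\in\rad^{n-1}$. Then $p=h\iota+qg\iota\in\rad^n$, a contradiction. This proves the claim.

Since $\A'$ is locally bounded, the claim shows that there is no infinite sequence of arrows $x_i\to x_{i+1}\to\cdots$ or $x_i\leftarrow x_{i+1}\leftarrow\cdots$. Put $z_0=x_0$, choose an arrow between $x_0$ and $x_1$, and move along the ray for as long as there are arrows in that direction. We stop at a vertex $z_1$. The next edge carries an arrow in the other direction. Following arrows in this direction for as long as possible, we stop at a vertex $z_2$, and so on.

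Let $\mathcal Z=\add\{z_0,z_1,\dots\}\subseteq\A'$. Its quiver has no arrows between $z_r$ and $z_s$ if $|r-s|\ge2$. By the claim, there are non-zero morphisms between $z_r$ and $z_{r+1}$ in alternating directions. Each is a sum of composites of irreducible morphisms of $\mathcal Z$, so there is an arrow in the same direction. Hence $\mathcal Z$ is a zigzag.
\end{proof}

\begin{thm}\label{main3}
Assume that $\R/\PP$ is locally bounded and satisfies {\rm (E)}. Then the following are equivalent:
\begin{itemize}
\item[\rm (a)] every maximal relative rigid subcategory of $\h$ is complete;
\item[\rm (b)] every brick over $\R/\PP$ has finite support;
\item[\rm (c)] every connected component of the quiver of $\R/\PP$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
There are no non-zero morphisms between different components. So an indecomposable module is supported on one component, and (c) implies (b). By Theorem \ref{main2}, (b) implies (a). By Propositions \ref{dictionary}, \ref{zigzag} and \ref{findzigzag}, (a) implies (c).
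\end{proof}

\section{Applications}

In this section $k$ is algebraically closed, $\B$ is a $2$-Calabi-Yau triangulated category and $\R$ is cluster tilting. Then $\PP=0$ and $\h=\B$. A subcategory is relative rigid if and only if it is rigid \cite[Lemma 3.5]{YZZ}, and cluster tilting subcategories are complete \cite[Theorem 4.8]{LZ}. We use the following results of Iyama and Yoshino, in which $\T$ is any cluster tilting subcategory and $x\in\ind\T$.
\begin{itemize}
\item[(C1)] In $\T$ there are a minimal left almost split morphism $x\to e$ and a minimal right almost split morphism $e'\to x$, and the former has a weak cokernel $e\to e'$ \cite[Theorem 3.10]{IY}.
\item[(C2)] If $\T\setminus x$ is functorially finite, then there is an indecomposable $x^*\notin\T$ such that $\add((\T\setminus x)\cup\{x^*\})$ is cluster tilting. There are triangles $x\to E\to x^*\to x[1]$ and $x^*\to E'\to x\to x^*[1]$ whose first two morphisms are minimal left and right $(\T\setminus x)$-approximations \cite[Theorem 5.3]{IY}.
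\item[(C3)] If $\OO$ is functorially finite and rigid, then $\B_\OO=\{M\in\B\mid\Ext^1(\OO,M)=0\}/\OO$ is a $2$-Calabi-Yau triangulated category. Its rigid (resp. cluster tilting) subcategories correspond, by taking preimages, to those of $\B$ which contain $\OO$ \cite[Theorems 4.7 and 4.9]{IY}.
\end{itemize}
By (C1), the quiver of $\T$ is locally finite, and the simple functors of either variance are finitely presented. If $\T$ is locally bounded, then (C1) also gives (E).

\begin{lem}\label{ff}
Let $\OO$ be a subcategory of a cluster tilting subcategory $\T$.
\begin{itemize}
\item[\rm (a)] Let $S$ be a finite set of vertices of $\T/\OO$. If no arrow leaves (resp. enters) $S$, then $\T/\OO$ has no non-zero morphism from $S$ to (resp. to $S$ from) a vertex outside $S$.
\item[\rm (b)] If $\T/\OO$ is locally bounded, then $\OO$ is functorially finite in $\B$. In particular, the hypothesis of {\rm (C2)} always holds.
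\end{itemize}
\end{lem}

\begin{proof}
By duality we prove one half of each statement.

(a) Let $E=\bigoplus_{x\in S}x$ and $z\notin S$. Factoring through left almost split morphisms, we get $\Hom(E,z)=\Hom(E,z)\rad\End(E)$ in $\T/\OO$. Hence $\Hom(E,z)=0$.

(b) For $T\in\T$, the $\T$-module $(\T/\OO)(-,T)$ has finite length, so it is finitely presented. Thus the submodule of $\T(-,T)$ formed by the morphisms factoring through $\OO$ is finitely generated. This gives a right $\OO$-approximation of $T$. As $\T$ is contravariantly finite in $\B$, so is $\OO$.
\end{proof}

Directed rays are not covered by Section 5, and we treat them separately.

\begin{lem}\label{directed}
Suppose that the quiver of $\R$ has a ray $x_0,x_1,\dots$ with an arrow $x_n\to x_{n+1}$ for every $n$. Then $\B$ has a maximal rigid subcategory which is not cluster tilting.
\end{lem}

\begin{proof}
Let $\X_0\subseteq\R$ be generated by the vertices off the ray. Apply (C2) at $x_0,x_1,\dots$ in turn. We obtain cluster tilting subcategories
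$$\T_n=\add(\X_n\cup\{x_m\mid m\ge n\}),\qquad\text{where }\X_{n+1}=\add(\X_n\cup\{x_n^*\}),$$
and triangles $x_n\xrightarrow{f_n}E_n\to x_n^*\to x_n[1]$ and $x_n^*\to E_n'\to x_n\to x_n^*[1]$. The union $\X$ of the $\X_n$ is rigid. Let $r_m\colon x_m\to e_m$ and $s_m\colon e_m'\to x_m$ be the minimal almost split morphisms in $\R$. Note that $e_m,e_m'\in\add(\X_0\cup\{x_{m-1},x_m,x_{m+1}\})$ for $m\ge1$. We prove by induction:
\begin{itemize}
\item[$(1_n)$] for $m>n$, the morphisms $r_m$ and $s_m$ are left and right almost split in $\T_n$;
\item[$(2_n)$] $E_n,E_n'\in\add(\X_n\cup\{x_{n+1}\})$, and $x_{n+1}$ is a summand of $E_n$.
\end{itemize}

Clearly $(1_0)$ holds. Assume $(1_n)$. Let $m\ge n+2$ and $\pi\colon E_n\to x_m$ be any morphism. Then $\pi f_n$ factors through $s_m$. Since $e_m'\in\T_n\setminus x_n$, we get $\pi f_n=s_mvf_n$ for some $v$. By minimality $\pi-s_mv$ is radical, and so is $\pi$. Thus $x_m$ is not a summand of $E_n$, and dually not of $E_n'$. The arrow $x_n\to x_{n+1}$ gives a split monomorphism $\iota\colon x_n\to e_{n+1}'$, and $s_{n+1}\iota=vf_n$ for some $v\colon E_n\to x_{n+1}$. If $v$ were radical, then $v=s_{n+1}w$ and $s_{n+1}(\iota-wf_n)=0$. This is impossible, because $s_{n+1}$ is right minimal and $f_n$ is radical. So $v$ splits, and $(2_n)$ holds.

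For $m\ge n+2$, a morphism $x_n^*\to x_m$ factors through a morphism $E_n'\to x_m$. The latter is radical by $(2_n)$, so it factors through $s_m$. Together with the dual argument, this proves $(1_{n+1})$.

We show that $\X$ is maximal rigid. Let $Y$ be indecomposable with $\Ext^1(\X,Y)=0$, and put $M=\Ext^1(-,Y)$. Since $M(x_n^*)=0$, the map $M(f_n)$ is injective. By $(2_n)$,
$$\dim M(x_{n+1})\le\dim M(E_n)\le\dim M(x_n).$$
So $M(f_n)$ is bijective for all large $n$. The module $M|_\R$ is finitely generated, so its top has finite support, and $M(r_m)$ is surjective for all large $m$. As $M$ vanishes on $\X_n$, it follows that the finitely generated module $M|_{\T_n}$ equals its radical for all large $n$. It is then zero, so $Y\in\T_n$ for all large $n$. Hence $Y\in\X$.

Suppose that $\X$ is cluster tilting. Then there is a triangle $x_0\to X^0\to X^1\to x_0[1]$ with $X^0,X^1\in\X_N$ for some $N$. So $[x_N]$ does not occur in the index of $x_0$ with respect to $\T_N$. On the other hand, for $0\le n\le N$ there is a triangle
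$$x_n\to x_N^{c}\oplus X'\to X''\to x_n[1]\qquad\text{with }c\ge1\text{ and }X',X''\in\X_N.$$
This is trivial for $n=N$. If it holds for $x_{n+1}$, then by $(2_n)$ there is a triangle of the same form for $E_n$. Compose its first morphism with $f_n$. By the octahedral axiom and rigidity, the cone of the composite is $x_n^*\oplus X''$, which gives the triangle for $x_n$. For $n=0$ we find that $[x_N]$ has coefficient $-c\ne0$ in the index of $x_0$. This contradicts Proposition \ref{dictionary}, applied to $\T_N$.
\end{proof}

\begin{thm}\label{main4}
Every maximal rigid subcategory of $\B$ is cluster tilting if and only if every connected component of the quiver of $\R$ is finite.
\end{thm}

\begin{proof}
Assume that the components are finite. By Lemma \ref{ff}(a), $\R$ is the direct sum of the corresponding subcategories $\R_i$, and so it is locally bounded. Let $\X$ be maximal rigid. By Proposition \ref{dictionary}, each $X\in\ind\X$ has a triangle $X\to R_0\to R_1\to X[1]$ with $R_0,R_1$ in a single $\R_i$. By the linear independence in Proposition \ref{numerical}, only finitely many $X$ belong to each $i$. For $M\in\B$ and $j\in\{-1,0,1\}$, the functors $\Hom(-,M[j])$ and $\Hom(M[j],-)$ on $\R$ are finitely generated, so they vanish on almost all $\R_i$. Hence $\Hom(X,M)=0=\Hom(M,X)$ for almost all $X\in\ind\X$. Thus $\X$ is functorially finite, and it is cluster tilting by \cite[Theorem 2.6]{ZhZ}.

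Now assume that some component is infinite, and choose a ray $x_0,x_1,\dots$. If there is an arrow $x_n\to x_{n+1}$ for almost all $n$, apply Lemma \ref{directed} to a tail of the ray. If there is an arrow $x_{n+1}\to x_n$ for almost all $n$, do the same in $\B^\op$.

In the remaining case, let $\OO$ be generated by the vertices off the ray. In the quiver of $\R/\OO$, there are infinitely many $n$ such that no arrow leaves $\{x_0,\dots,x_n\}$, and infinitely many $n$ such that no arrow enters it. By Lemma \ref{ff}, $\R/\OO$ is locally bounded and $\OO$ is functorially finite. By (C3), $\R/\OO$ is cluster tilting in $\B_\OO$, so it satisfies (E). Its quiver is infinite and connected. By Theorem \ref{main3}, $\B_\OO$ has a maximal rigid subcategory which is not complete, hence not cluster tilting. By (C3), its preimage in $\B$ is maximal rigid and not cluster tilting.
\end{proof}

\section{Examples}

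As in the proof of Theorem \ref{realize}, every locally bounded category $\A$ occurs as $\R/\PP$, with $\B=\Kb(\A)$ and $\R=\A[1]$. Our first example gives infinite connected categories to which Theorem \ref{main2}(b) applies.

\begin{exm}
Let $Q$ be a locally finite quiver which has no infinite subquiver $x_0\to x_1\leftarrow x_2\to\cdots$ on distinct vertices. Let $\A$ be given by $Q$, with all paths of length two equal to zero. Let $B$ be a brick which is not simple. No simple module occurs in both the top and the socle of $B$, since it would be the image of an endomorphism. The radical of $B$ lies in its socle, so the support of $B$ is the disjoint union of the supports of its top and its socle. An arrow acts non-trivially only from the first set to the second, and the support is connected by such arrows. By K\"onig's lemma it is finite. Hence all maximal relative rigid subcategories are complete.

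For instance, take $0\to1\to2\to\cdots$ with a loop at each vertex. Here there are indecomposable string modules with support $\{0,\dots,n\}$ for every $n$, so the hypothesis on bricks does not bound the supports of indecomposable modules. This quiver also shows that (E) is needed for the implication from (a) to (c) in Theorem \ref{main3}.
\end{exm}

\begin{exm}
In Theorem \ref{realize}, take $G=\mathbb Z[1/2]$ and $S_n=\{2^{-n}\}$. The quiver is
$$x_0\rightrightarrows x_1\leftleftarrows x_2\rightrightarrows x_3\leftleftarrows\cdots.$$
We obtain a maximal relative rigid subcategory $\X$ with $[x_n]=2[x_{n+1}]$ in $G(\X)\cong\mathbb Z[1/2]$. It is not complete, so $\W(\X)$ contains a brick by Theorem \ref{main2}(a). If $M\in\W(\X)$ is finite dimensional at every vertex, then $\dim M(x_n)=2^j\dim M(x_{n+j})$ for all $j$, which forces $M=0$. So Theorem \ref{main2}(a) would be false if only pointwise finite dimensional bricks were allowed.
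\end{exm}

\end{document}
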